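\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Groups, Platonic solids and the largest violation of Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bell inequalities built from orbits of finite groups (\emph{Quantum} \textbf{5} (2021), 593) are optimized over all groups acting irreducibly, all unions of orbits and all relative orientations. In three dimensions the largest quantum-to-classical ratio is proved to be exactly $\sqrt2$, and only the pair octahedron--cuboctahedron attains it. In every dimension $d\geq5$ the largest ratio exceeds both $\sqrt2$ and the optimum for identical settings of the two parties. Its supremum over all dimensions is exactly $\pi/2$. Some examples based on root systems are given.
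\end{abstract}

\section{Introduction}

Bell's theorem \cite{Bell} separates quantum correlations from those of local realistic theories. The size of the separation is commonly measured by the ratio $Q/C$ of the quantum to the classical bound. For correlation inequalities $C/Q$ is the visibility needed to observe a violation, and the CHSH inequality \cite{CHSH} sets the standard, $Q/C=\sqrt2$. The classical bound is hard to compute in general, which is one reason for studying settings related by a symmetry group \cite{Guney}.

Tavakoli and Gisin \cite{TG} attached a Bell inequality to each pair of Platonic or Archimedean solids, taking the scalar products of the vertices as coefficients. Bolonek-Laso\'n and Kosi\'nski \cite{BK} replaced the solids by arbitrary orbits of three-dimensional irreducible representations. They derived the quantum bound $N_AN_B/3$, where $N_A$, $N_B$ are the numbers of settings, and evaluated the classical bound for eleven pairs. The best of these gave $\sqrt2$, and they proposed a systematic study of general orbits. P\'al and V\'ertesi \cite{PV} extended the quantum bound to tight frames in any dimension and examined pairs of regular polytopes in varying orientations. They found no ratio above $\sqrt2$ unless the coefficients were modified. All three papers treat the classical bound case by case. Whether some orbit gives two qubits an advantage over CHSH was left undecided.

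In higher dimensions more is known when both parties use the same settings. The root systems $E_7$ and $E_8$ then give $27/19$ and $45/31$ \cite{FR,DVP}. The optimum is approached by filling the sphere uniformly \cite{BBT,BOV} and equals
\begin{equation}
P_d=\frac{\pi}{d}\left(\frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac d2)}\right)^2 .\label{Pd}
\end{equation}
To our knowledge $\max(\sqrt2,P_d)$ is the best ratio obtained so far with scalar products of orbits in $\R^d$ as coefficients.

In the present paper we solve the three-dimensional problem. The quantum formula of Ref.~\cite{BK} is completed by the sharp classical inequality
\[
C\geq\frac{N_AN_B}{3\sqrt2},
\]
for which it is enough that \emph{one} party uses a union of orbits. For two unions of orbits we show that equality singles out one configuration. We also improve on $P_d$ in every dimension and prove that $\pi/2$ is the exact limit of the whole construction. The proofs are analytic and use no computer.

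These results concern the coefficients of Refs.~\cite{TG,BK}; they give no new bound on Grothendieck's constants. With unrestricted coefficients two qubits do beat CHSH \cite{Vertesi}. The optimal ratio is then the constant $K_G(3)$ \cite{AGT}, recently placed by Pokutta between $1.44434$ and $1.44522$ (as reported in \cite{Capibara}). In unbounded dimension the optimal ratio is at least $6\pi/11$ \cite{Saha}. Our upper bounds lie strictly below both numbers, so they do not follow from Grothendieck's inequality. They show that modifications of the coefficients, such as those of Refs.~\cite{FR,PV,BV}, cannot be avoided if one wants to reach these values.

\section{The general scheme}

Let the settings of Alice and Bob be labelled by finitely many unit vectors $v_i,w_j\in\R^d$, $d\geq2$, with positive weights $\lambda_i,\mu_j$. Put $N_A=\sum_i\lambda_i$ and $N_B=\sum_j\mu_j$. For observables $A_i,B_j$ with values $\pm1$ we consider
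\begin{equation}
\mathcal B=-\sum_{i,j}\lambda_i\mu_j\,(v_i\cdot w_j)\,\langle A_iB_j\rangle .\label{B}
\end{equation}
The expression of Ref.~\cite{BK} corresponds to $d=3$ and unit weights. Reversing a vector only relabels outcomes, and merging two parallel vectors (adding their weights) changes neither bound. A set of settings is thus a weighted set of lines. We call it \emph{symmetric} if it is invariant under a finite subgroup of $O(d)$ acting irreducibly on $\R^d$. The two parties may use different groups, placed in any relative position.

Let $\E$ denote the average over independent vectors $v=v_i$ and $w=w_j$, drawn with probabilities $\lambda_i/N_A$ and $\mu_j/N_B$. For a symmetric set the eigenspaces of $\E\,vv^T$ are invariant, so
\begin{equation}
\E\,vv^T=\frac1d\,I .\label{tight}
\end{equation}
Any set obeying eq.~\eqref{tight} is called a tight frame. With $s\equiv(v\cdot w)^2$, eq.~\eqref{tight} gives $\E s=1/d$ whatever Bob's vectors are.

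We first recall the quantum bound \cite{BK,PV}. By Tsirelson's theorem \cite{Tsirelson} the quantum correlations are exactly those of the form $\langle A_iB_j\rangle=-\xi_i\cdot\eta_j$ with unit vectors $\xi_i,\eta_j$ of any dimension. The choice $\xi_i=v_i$, $\eta_j=w_j$, realized for $d=3$ by spin measurements on the singlet, gives $\mathcal B$ the value
\begin{equation}
Q=\frac{N_AN_B}{d}.\label{Q}
\end{equation}
If both sets are tight frames this is the maximum. Indeed, the $d$ coordinates of $\sqrt d\,v$ are orthonormal with respect to $\E$, so Bessel's inequality bounds the Hilbert--Schmidt norm of $\E\,v\xi^T$ by $1/\sqrt d$. The same holds for $\E\,w\eta^T$, and $\mathcal B/(N_AN_B)$ is the scalar product of these two matrices.

We turn to the classical bound. It is a maximum over deterministic responses,
\begin{equation}
C=\max_{A_i,B_j}\Big(\sum_i\lambda_iA_iv_i\Big)\cdot\Big(\sum_j\mu_jB_jw_j\Big),\label{C}
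\end{equation}
and by linearity we may let $A_i,B_j$ range over $[-1,1]$. Let us write
\[
c\equiv C/Q .
\]
Every classical strategy bounds $c$ from below. We shall need two strategies.

The first is the classical model with a random axis \cite{Bell}: $A_i=\sgn(u\cdot v_i)$ and $B_j=\sgn(u\cdot w_j)$, with $u$ uniform on the sphere. The mean of $A_iB_j$ is $\frac2\pi\arcsin(v_i\cdot w_j)$. Hence
\begin{equation}
c\geq d\;\E\,[sH(s)],\qquad H(s)\equiv\frac2\pi\,\frac{\arcsin\sqrt s}{\sqrt s}.\label{first}
\end{equation}
All Taylor coefficients of $H$ are positive, so $sH(s)$ is convex. If one of the sets is a tight frame, Jensen's inequality gives $c\geq H(1/d)$, that is,
\begin{equation}
\frac QC\leq\frac{\pi}{2\sqrt d\,\arcsin(1/\sqrt d)}<\frac\pi2 .\label{upper}
\end{equation}
For $d=2$ the middle expression is $\sqrt2$. For $d=3$ it is about $1.4735$, and the group structure has to be used to get the sharp value.

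\medskip
\noindent\textbf{Theorem 1.} \emph{Let $d=3$, let Alice's set be symmetric and let Bob's set be arbitrary. Then}
\begin{equation}
C\geq\frac{N_AN_B}{3\sqrt2},\qquad\text{i.e.}\qquad \frac QC\leq\sqrt2 .\label{main}
\end{equation}
\emph{If Bob's set is a tight frame, equality holds exactly when, in some orthonormal basis, one party uses the three coordinate axes and the other the six lines through $(1,\pm1,0)$, $(1,0,\pm1)$, $(0,1,\pm1)$, each party with equal weights.}
\medskip

To prove this we first reduce all groups to a single one. The matrices $g$ and $(\det g)g$ act identically on lines, so Alice's group may be taken inside $SO(3)$. Cyclic and dihedral rotation groups are reducible. The group is therefore tetrahedral, octahedral or icosahedral, and in each case it contains the tetrahedral group $T$. We choose the basis in which $T$ is generated by the cyclic permutation of coordinates and the changes of two signs. Only invariance under $T$ will be used.

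For a unit vector with coordinates $x_1,x_2,x_3$ put $p_k=x_k^2$ and
\begin{equation}
\begin{gathered}
e=p_1p_2+p_2p_3+p_3p_1,\qquad f=p_1p_2p_3,\qquad \Delta=(p_1-p_2)(p_2-p_3)(p_3-p_1),\\
\beta=\frac14\sum_{\pm,\pm}|x_1\pm x_2\pm x_3|,\qquad y=e-\frac14,\qquad z=\beta-\frac1{\sqrt2}.
\end{gathered}\label{inv}
\end{equation}
These functions are even and $T$-invariant, and $0\leq e\leq\frac13$. A bar denotes the average over Alice's set, and a bar with a prime the average over Bob's set.

In the second strategy Alice uses a threefold axis of $T$. For $n=(1,1,1)$ the vector $\E\,[\sgn(n\cdot v)\,v]$, with $\sgn0=0$, is fixed by the cyclic permutation. It is therefore proportional to $n$. Its scalar product with $n$ is $\E|n\cdot v|=\bar\beta$, so it equals $\bar\beta n/3$. The same is true for each of the four vectors $n=(1,\pm1,\pm1)$. Let Bob answer $\sgn(n\cdot w)$. Averaging over the four axes we obtain
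\begin{equation}
c\geq\bar\beta\,\bar\beta'.\label{second}
\end{equation}

Next we replace $H$ in eq.~\eqref{first} by a polynomial. For every monomial $s^k$, the difference between $s^k$ and its tangent at $s=\frac12$ equals
\[
\big(s-\tfrac12\big)^2\sum_{j=0}^{k-2}(j+1)2^{-j}s^{k-2-j}.
\]
The last sum is smallest at $s=0$. Adding these relations with the Taylor coefficients of $H$ we get, on $[0,1]$,
\[
H(s)\geq\frac1{\sqrt2}+\kappa_1\big(s-\tfrac12\big)+\kappa_2\big(s-\tfrac12\big)^2,
\]
where
\[
\kappa_1=H'(\tfrac12)=\sqrt2\Big(\frac2\pi-\frac12\Big)=0.1932\ldots,\qquad
\kappa_2=\frac8\pi-2\sqrt2+2\kappa_1=0.1044\ldots>\frac8{15}\kappa_1 .
\]
Since $3\,\E s=1$, eq.~\eqref{first} implies
\begin{equation}
c-\frac1{\sqrt2}\geq\kappa_1\Big(U+\frac8{15}V\Big),\qquad
U\equiv3\,\E\big[s(s-\tfrac12)\big],\quad V\equiv3\,\E\big[s(s-\tfrac12)^2\big]\geq0.\label{poly}
\end{equation}
Both moments can be expressed through the invariants \eqref{inv}. The computation in Appendix A gives
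\begin{align}
U&=\frac1{10}+10\Big(\bar e-\frac15\Big)\Big(\bar e'-\frac15\Big),\label{U}\\
V&=\frac14-\bar e-\bar e'+3(\bar f+\bar f')+\frac{13}2\bar e\bar e'-\frac{63}2(\bar e\bar f'+\bar e'\bar f)+\frac{693}2\bar f\bar f'+\frac{15}2\bar\Delta\bar\Delta'.\label{V}
\end{align}

If $U>0$, eq.~\eqref{poly} proves \eqref{main} with strict inequality. Assume from now on that $U\leq0$. Eqs.~\eqref{second} and \eqref{poly} give
\begin{equation}
\Big(1+\frac1{\kappa_1}\Big)\Big(c-\frac1{\sqrt2}\Big)\geq\Phi\equiv U+\frac8{15}V+\bar\beta\bar\beta'-\frac1{\sqrt2},\label{Phi}
\end{equation}
so it remains to show that $\Phi\geq0$. This step makes no further use of symmetry, and $\Phi$ is unchanged when the parties are exchanged. By eq.~\eqref{U} we may therefore suppose that $\bar e<\frac15<\bar e'$, with $(\frac15-\bar e)(\bar e'-\frac15)\geq\frac1{100}$. Together with $\bar e\geq0$ and $\bar e'\leq\frac13$ this yields
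\begin{equation}
\bar y'\geq0,\qquad 0\leq\bar e\leq\frac18 .\label{range}
\end{equation}

In Appendix B we prove that every unit vector satisfies
\begin{align}
z&\geq0,\qquad z\geq\tfrac{15}8\,y,\label{ia}\\
z&\geq y+\tfrac35\,(f+|\Delta|),\label{ib}\\
\beta&\geq1-(4-2\sqrt2)\,e+\tfrac{15}4f,\label{ic}\\
9f&\geq4y,\qquad|\Delta|\leq e.\label{id}
\end{align}
Apart from the absolute value, which is convex, these relations are linear in the invariants. They hold, therefore, for the averages of either party.

Substituting $\bar e'=\frac14+\bar y'$ and $\bar\beta'=\frac1{\sqrt2}+\bar z'$ into eqs.~\eqref{U}--\eqref{Phi} we find $\Phi=\Phi_1+\Phi_2+\Phi_3$, where
\begin{align*}
\Phi_1&=\frac56\,\bar e-\frac{13}5\bar f+\frac{\bar\beta-1}{\sqrt2},\\
\Phi_2&=\frac{84}5\,\bar f\,(11\bar f'-\bar y'),\\
\Phi_3&=\bar\beta\bar z'-\frac{38-202\,\bar e}{15}\,\bar y'+\frac{8-84\,\bar e}5\,\bar f'+4\bar\Delta\bar\Delta'.
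\end{align*}
Each term is nonnegative. By eq.~\eqref{ic},
\begin{equation}
\Phi_1\geq\Big(\frac{17}6-2\sqrt2\Big)\bar e+\Big(\frac{15\sqrt2}8-\frac{13}5\Big)\bar f,\label{P1}
\end{equation}
and both coefficients are positive. Eqs.~\eqref{range} and \eqref{id} give $\Phi_2\geq0$. In $\Phi_3$ we use $\bar z'\geq0$, $|\bar\Delta|\leq\bar e$ and $\bar\beta\geq1-\frac65\bar e$, the last being a consequence of eq.~\eqref{ic}. Then $\Phi_3\geq L(\bar e)$, with
\[
L(t)=\Big(1-\frac65t\Big)\bar z'-\frac{38-202\,t}{15}\,\bar y'+\frac{8-84\,t}5\,\bar f'-4t\,|\bar\Delta'| .
\]
The function $L$ is affine, so by eq.~\eqref{range} only $t=0$ and $t=\frac18$ need checking. Eqs.~\eqref{id} and \eqref{ia} give
\begin{equation}
L(0)\geq\bar z'-\frac{82}{45}\,\bar y'\geq\frac{19}{675}\,\bar z'\geq0,\label{L0}
\end{equation}
while eq.~\eqref{ib} gives
\[
L\big(\tfrac18\big)=\frac{17}{20}(\bar z'-\bar y')-\frac12\big(\bar f'+|\bar\Delta'|\big)\geq\frac1{100}\big(\bar f'+|\bar\Delta'|\big)\geq0 .
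\]
This establishes eq.~\eqref{main}.

Suppose that equality holds. Then $U\leq0$ and $\Phi_1=\Phi_3=0$. Eq.~\eqref{P1} forces $\bar e=0$, so all vectors of one party lie on the coordinate axes. Eq.~\eqref{L0} then forces $\bar z'=0$. By Appendix B, all vectors of the other party lie on the six lines named in the theorem. The projectors on the three axes are linearly independent, and so are those on the six lines. For tight frames eq.~\eqref{tight} thus determines the weights, and they are equal. That this pair does give $\sqrt2$ is checked in Section 3. The proof of Theorem 1 is complete.

Let us now pass to arbitrary dimension. Denote by $R_d$ the supremum of $Q/C$ over all pairs of symmetric sets in $\R^d$.

\medskip
\noindent\textbf{Theorem 2.} \emph{One has $R_2=R_3=\sqrt2$ and, for every $d\geq2$,}
\begin{equation}
P_d<R_d\leq\frac{\pi}{2\sqrt d\,\arcsin(1/\sqrt d)} .\label{Rd}
\end{equation}
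\emph{In particular $R_d>P_d>\sqrt2$ for $d\geq5$, and $\sup_dR_d=\lim_dR_d=\pi/2$. No pair of symmetric sets attains $\pi/2$.}
\medskip

The upper bound is eq.~\eqref{upper}. The value $R_3$ is given by Theorem 1, and $R_2=\sqrt2$ is attained by CHSH, i.e.\ by two squares at $45^\circ$. Let $\sigma$ be the uniform probability measure on the sphere and $m_d=\int|u_1|\,d\sigma(u)$, so that $P_d=1/(d\,m_d^2)$. We have $P_5=64/45$ and $P_6=75\pi^2/512$, both above $\sqrt2$. Moreover $P_{d+2}/P_d=(d+1)^2/(d(d+2))>1$ and $P_d\to\pi/2$. Only the strict inequality $R_d>P_d$ remains to be shown.

For this we use Schneider's idea \cite{Schneider} that a smooth perturbation of the ball and its polar body are both zonoids. It rests on the following fact (see \cite{GW}). The cosine transform
\[
(\mathcal T\varphi)(x)=\int|x\cdot u|\,\varphi(u)\,d\sigma(u)
\]
is a bijection of the space of even $C^\infty$ functions on the sphere onto itself, and it and its inverse are continuous in the $C^\infty$ topology.

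For $\epsilon>0$ consider the norm
\[
h(x)=\Big(|x|^4+\epsilon\sum_kx_k^4\Big)^{1/4}
\]
and its dual norm $h^*$. Both are invariant under the irreducible group $G$ of signed permutations. The dual norm obeys $h^*(\nabla\frac12h^2(x))=h(x)$, and $\nabla\frac12h^2$ is the identity map at $\epsilon=0$. By the inverse function theorem, $h$ and $h^*$ both tend to $1$ in $C^\infty$ on the sphere as $\epsilon\to0$. Thus $\mathcal T^{-1}h$ and $\mathcal T^{-1}h^*$ tend uniformly to $1/m_d$. Fix $\epsilon$ so small that they are positive. We obtain positive $G$-invariant measures $\lambda,\mu$ with
\begin{equation}
h(x)=\int|x\cdot v|\,d\lambda(v),\qquad h^*(x)=\int|x\cdot w|\,d\mu(w).\label{zon}
\end{equation}

Take these measures as the weights in eq.~\eqref{C}. By eq.~\eqref{zon}, Alice's vector lies in the unit ball of $h^*$ and Bob's vector in the unit ball of $h$. Hence $C\leq1$. Integrating eq.~\eqref{zon} over the sphere gives the total weights $N_A=m_d^{-1}\int h\,d\sigma$ and $N_B=m_d^{-1}\int h^*d\sigma$. Since $hh^*\geq1$ on the sphere and $h$ is not constant there, the Cauchy--Schwarz inequality yields
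\begin{equation}
\frac QC\geq P_d\int h\,d\sigma\int h^*d\sigma\geq P_d\int h\,d\sigma\int\frac{d\sigma}h>P_d .\label{gain}
\end{equation}
To get finitely many settings, move the mass of each measure to a finite set, displacing no point by more than $\delta$, and average the result over $G$. The total weights do not change. The integrals in eq.~\eqref{zon} grow by at most $\delta N_A|x|$ and $\delta N_B|x|$, so $C\leq1+O(\delta)$. For small $\delta$ we have two finite symmetric sets with $Q/C>P_d$, which proves Theorem 2.

The gain in eq.~\eqref{gain} requires different settings for the two parties. If the two weighted sets coincide, eq.~\eqref{C} gives $\sqrt C\geq\sum_i\lambda_i|u\cdot v_i|$ for every unit vector $u$. Averaging over $u$ one recovers the known bound $Q/C\leq P_d$.

\section{Some examples}

The classical bound is easy to find when Alice's settings are the positive roots $\alpha$ of a root system; compare the use of root systems in Ref.~\cite{FR}. In this section vectors are not normalized, and their lengths serve as the weights. Let Bob's set be invariant, up to signs, under the Weyl group.

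Maximizing eq.~\eqref{C} over Bob's answers leaves $\sum_j|x\cdot w_j|$ with $x=\sum_\alpha A_\alpha\alpha$. This convex function is largest at a vertex of the polytope of all such $x$. The vertices are the vectors $\sum_\alpha\sgn(u\cdot\alpha)\alpha$ with generic $u$. They form a single Weyl orbit, that of the sum $2\rho$ of the positive roots. Therefore
\begin{equation}
C=\sum_j|2\rho\cdot w_j| .\label{root}
\end{equation}
Table \ref{tab} lists four cases, with one vector kept from each opposite pair. The quantum bounds follow from eq.~\eqref{Q}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$d$ & Alice -- Bob & Settings & Classical bound & Quantum bound & Ratio\\
\hline
3 & cuboctahedron -- octahedron & $6\times3$ & 6 & $6\sqrt2$ & $\sqrt2$\\
5 & $B_5$ -- orbit of $(1,1,1,1,0)$ & $25\times40$ & 376 & $320\sqrt2+80$ & $1.416\ldots$\\
6 & $E_6$ -- minuscule weights & $36\times27$ & 184 & $108\sqrt6$ & $1.437\ldots$\\
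7 & $E_7$ -- minuscule weights & $63\times28$ & 302 & $252\sqrt3$ & $1.445\ldots$\\
\hline
\end{tabular}
\caption{Exact bounds for root systems paired with Weyl orbits.}\label{tab}
\end{table}

We add the derivations and a few remarks.
\begin{itemize}
\item[1)] In the first row Alice has the vectors $\mathbf e_k\pm\mathbf e_l$, $k<l$, and Bob has the basis vectors $\mathbf e_k$. Here $2\rho=(4,2,0)$, so $C=6$. This is the equality case of Theorem 1 and the best pair of Ref.~\cite{BK}. Written out,
\[
-\mathcal B=\sum_{k<l}\big\langle A^+_{kl}(B_k+B_l)+A^-_{kl}(B_k-B_l)\big\rangle
\]
is a sum of three CHSH expressions, one for each coordinate plane. A decomposition of this kind was anticipated in Ref.~\cite{BK}. In three dimensions the construction thus matches CHSH only by reproducing it.

\item[2)] Neither strategy of Section 2 proves Theorem 1 alone. For the cube and the octahedron in dual position, eq.~\eqref{first} gives only $c\geq H(\frac13)\approx0.679$, whereas eq.~\eqref{second} gives $\sqrt3/2$. For two coinciding cuboctahedra, eq.~\eqref{second} gives only $\frac12$, whereas eq.~\eqref{first} gives $\frac56$. In both cases the larger number is the exact value of $c$ tabulated in Ref.~\cite{BK}.

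\item[3)] The roots of $B_5$ are $\mathbf e_k\pm\mathbf e_l$ and $\mathbf e_k$. Thus $N_A=20\sqrt2+5$, $N_B=80$ and $2\rho=(9,7,5,3,1)$. The eight vectors of Bob with the zero in the first, second, \ldots, fifth place contribute $60$, $72$, $76$, $84$, $84$ to eq.~\eqref{root}. The total is $376$.

\item[4)] The roots of $E_6$ and $E_7$ have length $\sqrt2$, and the minuscule weights have lengths $\sqrt{4/3}$ and $\sqrt{3/2}$, respectively. The numbers $2\rho\cdot w$ are read off from the rank generating functions of the minuscule posets \cite{Proctor},
\[
(1+q^4+q^8)(1+q+\dots+q^8),\qquad(1+q^5)(1+q^9)(1+q+\dots+q^{13}).
\]
For $E_6$ they are $0$ (three times), $\pm2,\dots,\pm16$ and $\pm2,\dots,\pm8$, so $C=2(72+20)=184$. For $E_7$ the 28 positive values are the odd numbers up to $27$, up to $17$ and up to $9$, so $C=196+81+25=302$.

\item[5)] The last three rows beat CHSH with unmodified coefficients and with fewer settings than the $63\times63$ and $120\times120$ inequalities given by $E_7$ and $E_8$ \cite{FR,DVP}. In the last two rows each party uses a single orbit. These small examples stay below $P_d$. The sets constructed for Theorem 2 exceed it, but we have not estimated their size.
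\end{itemize}

\section{Summary}

Bolonek-Laso\'n and Kosi\'nski showed that orbits of finite groups lead to Bell inequalities with the quantum bound $N_AN_B/3$. We have shown that their classical bound is never smaller than $N_AN_B/(3\sqrt2)$. This covers all Platonic and Archimedean solids, all generic orbits and all weighted unions of orbits of irreducible representations, in any relative position. None of these inequalities is violated by a singlet mixed with white noise at visibility $1/\sqrt2$ or less. Only the octahedron--cuboctahedron pair is violated at every higher visibility.

From dimension five on the construction does beat CHSH. Giving the two parties different orbits then improves on everything that identical settings can achieve. The ratio nevertheless stays below $\pi/2$, and it tends to this value as the dimension grows.

Two questions remain open. In dimension four we know only that $\sqrt2\leq R_4\leq\frac32$. The lower bound comes from eq.~\eqref{root} for the roots of $D_4$ paired with the coordinate axes, and the upper bound from eq.~\eqref{upper}. In dimension three we have not decided whether eq.~\eqref{main} holds for two tight frames neither of which is symmetric. Eq.~\eqref{poly} uses no symmetry, so a counterexample would have to satisfy $\E(v\cdot w)^4<\frac16$.

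\appendix
\section{Appendix}

Here we derive eqs.~\eqref{U} and \eqref{V}. Alice's set is $T$-invariant, so $s^k$ may be replaced by the mean of $(gv\cdot w)^{2k}$ over $g\in T$. The power is even, so this is also the mean over the three cyclic permutations and all sign changes of the coordinates of $v$. For independent random signs $\varepsilon_k$, the fourth and sixth moments of $\sum_k\varepsilon_kt_k$ are
\[
\sum_kt_k^4+6\sum_{k<l}t_k^2t_l^2,\qquad
\sum_kt_k^6+15\sum_{k\neq l}t_k^4t_l^2+90\,t_1^2t_2^2t_3^2 .
\]
Put $J_\pm=\sum_kp_k^2p_{k\pm1}$, with indices modulo 3. Then
\[
\sum_kp_k^2=1-2e,\qquad\sum_kp_k^3=1-3e+3f,\qquad J_++J_-=e-3f,\qquad J_--J_+=\Delta .
\]
Let primes refer to $w$, and let $M_k$ be three times the mean of $(gv\cdot w)^{2k}$. Summing over the cyclic permutations we get $M_1=1$ and
\begin{align*}
M_2&=(1-2e)(1-2e')+6ee',\\
M_3&=(1-3e+3f)(1-3e'+3f')+15\,(J_+J_+'+J_-J_-')+270ff'\\
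&=(1-3e+3f)(1-3e'+3f')+\tfrac{15}2\big[(e-3f)(e'-3f')+\Delta\Delta'\big]+270ff'.
\end{align*}
Now $U=\E M_2-\frac12$ and $V=\E(M_3-M_2)+\frac14$. Since $v$ and $w$ are independent, eqs.~\eqref{U} and \eqref{V} follow.

\section{Appendix}

Here we prove eqs.~\eqref{ia}--\eqref{id}. The bound $z\geq0$ is the three-term case of the sharp Khintchine inequality \cite{Szarek}; it is rederived below. All the inequalities are unchanged by permutations and sign changes, so let $x_1\geq x_2\geq x_3\geq0$. Then
\[
\beta=\max\Big(x_1,\frac{x_1+x_2+x_3}2\Big),\qquad|\Delta|\leq(p_1-p_2)\,p_1p_2\leq e .
\]
The relation $9f\geq4e-1$ is Schur's inequality for $p_1+p_2+p_3=1$. This gives eq.~\eqref{id}. For the remaining inequalities put
\[
S=\beta^2-\frac12,\qquad\gamma=4-2\sqrt2,\qquad\text{so that}\qquad z=\frac S{\beta+1/\sqrt2}.
\]

\begin{enumerate}
\item \emph{The case $x_1\leq x_2+x_3$.} The $x_k$ are the sides of a triangle with semiperimeter $\beta\leq\sqrt3/2$. The numbers $a_k=\beta-x_k$ satisfy $0\leq a_1\leq a_2\leq a_3$ and have sum $\beta$. The normalization $\sum x_k^2=1$ and Heron's formula give
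\[
S=a_1a_2+a_2a_3+a_3a_1\in\big[0,\tfrac14\big],\qquad y=4\beta a_1a_2a_3\geq0 .
\]
We shall use three estimates,
\begin{equation}
z\geq\frac58S,\qquad y\leq\frac S3,\qquad f\leq\frac S6 .\label{three}
\end{equation}
The first holds because $\beta+1/\sqrt2<\frac85$. The second follows from $S^2\geq3\beta a_1a_2a_3$, which gives $y\leq\frac43S^2$. For the third, multiply the bounds $\sqrt f=\beta S-a_1a_2a_3\leq\beta S$ and $\sqrt f\leq1/\sqrt{27}$.

Eq.~\eqref{ia} is immediate from \eqref{three}. So is eq.~\eqref{ic}, because $\beta-1+\gamma e=z+\gamma y\geq z\geq\frac{15}4f$.

To get eq.~\eqref{ib} we use $p_1p_2\leq\frac14$ and write
\[
4|\Delta|\leq p_1-p_2=(a_2-a_1)(a_1+a_2+2a_3)\leq3a_2a_3-2a_1a_3 .
\]
Hence $3S-4|\Delta|\geq3a_1a_2+5a_1a_3\geq4a_1(a_2+a_3)$. On the other hand
\[
y\leq\beta a_1(a_2+a_3)^2\leq\beta^2a_1(a_2+a_3)\leq\tfrac34\,a_1(a_2+a_3).
\]
Together these give $|\Delta|\leq\frac34S-\frac43y$. By \eqref{three},
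\[
y+\frac35(f+|\Delta|)\leq\frac y5+\frac S{10}+\frac{9S}{20}\leq\frac{37}{60}S\leq z .
\]

\item \emph{The case $x_1>x_2+x_3$.} Now $\beta=x_1$ and $p_1=\frac12+S$. Put $r=p_2+p_3=\frac12-S$ and $m=p_2p_3$. Squaring the assumed inequality gives $\sqrt m<S$, so $S>0$. We also have $\sqrt m\leq r/2$ and $z\geq S/2$. Since $y=m-S^2<0$, eq.~\eqref{ia} holds.

Next, $f=p_1m$ and $|\Delta|=(2Sp_1+m)(p_2-p_3)\leq(2Sp_1+m)\,r$. Therefore
\[
f+|\Delta|\leq2Sp_1r+m\leq S\big(\tfrac12+S-2S^2\big)\leq\tfrac58S,
\]
and eq.~\eqref{ib} follows from $\frac38S\leq z$.

Finally, $e=\beta^2(1-\beta^2)+m$, so eq.~\eqref{ic} is equivalent to
\[
(1-\beta)\big(\gamma\beta^2(1+\beta)-1\big)\geq m\big(\tfrac{15}4\beta^2-\gamma\big).
\]
Since $\gamma(1+\beta)\geq\gamma(1+1/\sqrt2)=2$, the left-hand side is at least $2S(1-\beta)\geq Sr$. If $S\leq\frac14$, the bracket on the right is below $2$ and $m\leq Sr/2$. If $S\geq\frac14$, the bracket is below $4$ and $m\leq r^2/4\leq Sr/4$. In both cases the right-hand side is at most $Sr$.
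\end{enumerate}

The equality $z=0$ means $S=0$. This occurs only in the first case, with $a_1=a_2=0$, that is, for $x=(1,1,0)/\sqrt2$.

\begin{thebibliography}{99}
\bibitem{Bell} J.~S.~Bell, Physics \textbf{1} (1964), 195.
\bibitem{CHSH} J.~F.~Clauser, M.~A.~Horne, A.~Shimony, R.~A.~Holt, Phys.\ Rev.\ Lett.\ \textbf{23} (1969), 880.
\bibitem{Guney} V.~U.~G\"uney, M.~Hillery, \emph{Bell inequalities from group actions of single-generator groups}, arXiv:1412.7940.
\bibitem{TG} A.~Tavakoli, N.~Gisin, \emph{The Platonic solids and fundamental tests of quantum mechanics}, Quantum \textbf{4} (2020), 293.
\bibitem{BK} K.~Bolonek-Laso\'n, P.~Kosi\'nski, \emph{Groups, Platonic solids and Bell inequalities}, Quantum \textbf{5} (2021), 593; arXiv:2009.04347.
\bibitem{PV} K.~F.~P\'al, T.~V\'ertesi, \emph{Platonic Bell inequalities for all dimensions}, Quantum \textbf{6} (2022), 756; arXiv:2112.03887.
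\bibitem{FR} P.~C.~Fishburn, J.~A.~Reeds, \emph{Bell inequalities, Grothendieck's constant, and root two}, SIAM J.\ Discrete Math.\ \textbf{7} (1994), 48. The $E_8$ value is credited there to Reeds and Sloane.
\bibitem{DVP} S.~Designolle, T.~V\'ertesi, S.~Pokutta, \emph{Better bounds on finite-order Grothendieck constants}, arXiv:2409.03739.
\bibitem{BBT} J.~Bri\"et, H.~Buhrman, B.~Toner, Commun.\ Math.\ Phys.\ \textbf{305} (2011), 827.
\bibitem{BOV} J.~Bri\"et, F.~M.~de Oliveira Filho, F.~Vallentin, \emph{The positive semidefinite Grothendieck problem with rank constraint}, Proc.\ ICALP 2010, 31.
\bibitem{Vertesi} T.~V\'ertesi, \emph{More efficient Bell inequalities for Werner states}, Phys.\ Rev.\ A \textbf{78} (2008), 032112.
\bibitem{AGT} A.~Ac\'in, N.~Gisin, B.~Toner, Phys.\ Rev.\ A \textbf{73} (2006), 062105.
\bibitem{Capibara} \emph{Capibara.jl: A user-friendly Julia package for two-qubit steering and Bell nonlocality}, arXiv:2612.28059.
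\bibitem{Saha} R.~Saha, A.~Li, A.~Xue, S.~Chaudhuri, A.~Klivans, P.~K.~Kothari, R.~Meka, \emph{New lower and upper bounds for the Grothendieck constant}, arXiv:2608.11158.
\bibitem{BV} E.~Bene, T.~V\'ertesi, \emph{Heuristic lower bounds on real Grothendieck constants of finite and infinite order}, arXiv:2609.35399.
\bibitem{Tsirelson} B.~S.~Tsirelson, J.\ Soviet Math.\ \textbf{36} (1987), 557.
\bibitem{Schneider} R.~Schneider, \emph{Zonoids whose polars are zonoids}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{50} (1975), 365.
\bibitem{GW} P.~Goodey, W.~Weil, \emph{Centrally symmetric convex bodies and the spherical Radon transform}, J.\ Differential Geom.\ \textbf{35} (1992), 675.
\bibitem{Proctor} R.~A.~Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J.\ Combin.\ \textbf{5} (1984), 331.
\bibitem{Szarek} S.~J.~Szarek, Studia Math.\ \textbf{58} (1976), 197.
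\end{thebibliography}
\end{document}
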